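\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\cco}{\overline{\operatorname{co}}^{w^*}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Norms without orthogonal elements]{Octahedral and Daugavet norms without orthogonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L$-orthogonal element; octahedral norm; Daugavet property; norming subspace; nicely smooth space; free set}
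\subjclass[2020]{Primary 46B20, 46B03, 46B04; Secondary 46B26, 03E17}

\begin{abstract}
An element $u$ of the bidual of a Banach space $X$ is orthogonal to $X$ if $\|x+u\|\geq\|x\|$ for all $x\in X$, and it is $L$-orthogonal if $\|x+u\|=1+\|x\|$ for all $x\in X$. By a lemma of G.~Godefroy and N.~J.~Kalton, a separable space is octahedral exactly when it has an $L$-orthogonal element. We show that in general not even the weakest form of orthogonality survives: there is a space with the Daugavet property and no nonzero orthogonal element, that is, whose dual has no proper closed norming subspace. Every Banach space is $1$-complemented in such a space.

We also determine in ZFC where the failure begins. The least density of an octahedral space without $L$-orthogonal elements is $\omega_1$, and for the Daugavet property it is $\omega_2$. For the absence of nonzero orthogonal elements, the corresponding cardinals are $\cont$ and $\max\{\cont,\omega_2\}$. Finally, a space with a Markushevich basis has an equivalent octahedral norm without nonzero orthogonal elements if and only if it contains $\ell_1$ and has the same density as its dual.
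\end{abstract}

\maketitle

\section{Introduction}

A copy of $\ell_1$ in a Banach space $X$ can often be detected by a single vector of $X^{**}$ which is, in some sense, orthogonal to $X$. B.~Maurey \cite{maurey} proved that a separable $X$ contains $\ell_1$ precisely when some nonzero $u\in X^{**}$ satisfies $\|x+u\|=\|x-u\|$ for all $x\in X$. G.~Godefroy \cite[Theorem II.4]{god} showed that any space containing $\ell_1$ can be renormed so that some $u\in X^{**}$ satisfies
\[
\|x+u\|=1+\|x\|\qquad (x\in X).
\]
Such a $u$ is called \emph{$L$-orthogonal}. The local version of this condition is \emph{octahedrality}: for all $x_1,\dots,x_n\in X$ and $\varepsilon>0$ there is $y\in S_X$ with $\|x_i+y\|>1+\|x_i\|-\varepsilon$ for every $i$. Godefroy and N.~J.~Kalton \cite[Lemma 9.1]{gk} proved that a separable octahedral space has an $L$-orthogonal element, and left the nonseparable case open.

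G.~L\'opez-P\'erez and A.~Rueda Zoca \cite{loru} gave a negative answer, with injective tensor products of density larger than $\cont$. They also proved a positive result under the Daugavet property, which is stronger than octahedrality: Daugavet spaces of density $\omega_1$ do have $L$-orthogonal elements. Assuming the Continuum Hypothesis, they showed that this fails for $\omega_2$.

A.~Avil\'es, G.~Mart\'inez-Cervantes and Rueda Zoca \cite{amr} then studied the case in which octahedrality is witnessed by one sequence. They obtained $L$-orthogonal elements when the density is at most $\mathfrak p$ or when selective ultrafilters exist. Selective ultrafilters were replaced by $Q$-points in \cite{hs}, and the sequential problem was shown to be independent of ZFC in \cite{amps}.

These works leave open how much orthogonality an octahedral norm really forces. Let us call $u\in X^{**}$ \emph{orthogonal} if
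\[
\|x+u\|\geq\|x\|\qquad (x\in X).
\]
This is Birkhoff--James orthogonality, and it follows both from Maurey's condition and from $L$-orthogonality. The spaces in which only $0$ is orthogonal are Godefroy's \emph{nicely smooth} spaces \cite{godnice}. Fr\'echet smooth spaces are typical examples. A separable nicely smooth space has a separable dual, so in the separable theory nice smoothness and octahedrality lie at opposite ends. The Daugavet space $C([0,1],\ell_2(\Gamma))$ used in \cite{loru} is not nicely smooth either, as the elements $\chi_{\{t\}}\otimes h$ show.

\begin{question}\label{q:any}
Does every octahedral space, or at least every Daugavet space, have a nonzero orthogonal element?
\end{question}

\begin{question}\label{q:where}
At which densities, and in which isomorphism classes, does the Godefroy--Kalton lemma fail?
\end{question}

Our main result answers Question \ref{q:any} in the negative. In Section \ref{sect:daugavet} we prove that \emph{every Banach space is $1$-complemented in a nicely smooth space with the Daugavet property} (Theorem \ref{theo:daugavet}). In such a space all weak$^*$ slices of the dual ball have diameter two, and yet any choice of one functional from each slice spans a norm-dense subspace of the dual.

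We answer the first half of Question \ref{q:where} completely and without additional axioms. The least density of a space with the indicated pair of properties is as follows (Theorem \ref{theo:table}).
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & no $L$-orthogonal element & nicely smooth\\ \hline
octahedral & $\omega_1$ & $\cont$\\
Daugavet & $\omega_2$ & $\max\{\cont,\omega_2\}$
\end{tabular}
\end{center}
Thus the positive results of \cite{gk} and \cite{loru} are both optimal in every model of set theory.

For the second half, Section \ref{sect:renorming} contains a counterpart of Godefroy's renorming theorem. Let $X$ contain $\ell_1$. If $X$ has a bounded biorthogonal system of size $\covM$, then it has an equivalent octahedral norm with no $L$-orthogonal element. If it has one of size $\dens X^*$, the norm can be made nicely smooth. Section \ref{sect:cov} shows that $\covM$ cannot be lowered. Among spaces with a Markushevich basis this identifies all those with an octahedral nicely smooth renorming. We do not obtain a characterization for arbitrary spaces.

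Section \ref{sect:omega1} gives the example of density $\omega_1$. Its predual settles the question, left open in \cite{amr2}, of whether almost squareness is always witnessed by an element of the fourth dual. Section \ref{sect:consequences} collects the conclusions.

Several ingredients are borrowed. M.~Jim\'enez Sevilla and J.~P.~Moreno \cite{jm} used large biorthogonal systems to build norms with the Mazur intersection property on non-Asplund spaces. Their norms are nicely smooth because the dual ball has many small slices, which octahedrality forbids. The use of a separate coordinate to defeat each candidate for $L$-orthogonality comes from \cite[Theorem 7.4]{amr}, and sets meeting the blocks of a partition in boundedly many points appear in \cite[Section 6]{amr}. The minimal compact sets of Section \ref{sect:renorming} are those of \cite{god}. What is new is a way to make slices of diameter two behave like single points. Finitely many of our slices always contain points whose average has norm close to one, but any choice of points from a whole family of them has averages close to a prescribed functional.

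Banach spaces are real, and $B_X$ and $S_X$ denote the unit ball and sphere. A set $D\subseteq B_{X^*}$ is \emph{norming} if $\|x\|=\sup_{f\in D}|f(x)|$ for all $x$, and a subspace is norming if its unit ball is. Measures are regular Borel measures. We write $\covM$ for the least number of meagre sets covering $\N^\N$, so that $\omega_1\leq\covM\leq\cont$.

\section{Orthogonal elements and norming subspaces}\label{sect:prelim}

We recall two standard reformulations. The space $X$ is octahedral if and only if, for each finite-dimensional $F\subseteq X$ and $\varepsilon>0$, some $y\in S_X$ satisfies
\begin{equation}\label{eq:oct}
\|x+\lambda y\|\geq(1-\varepsilon)(\|x\|+|\lambda|)\qquad(x\in F,\ \lambda\in\R);
\end{equation}
see \cite{hlp}. In particular, octahedral spaces contain $\ell_1$. The space $X$ has the \emph{Daugavet property} if and only if, for all $x\in S_X$, $x^*\in S_{X^*}$ and $\varepsilon>0$, some $z\in B_X$ satisfies $x^*(z)>1-\varepsilon$ and $\|x+z\|>2-\varepsilon$. This property implies octahedrality \cite[Lemmas 2.2 and 2.8]{kssw}.

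The next fact is well known.

\begin{fact}\label{fact:nice}
An infinite-dimensional space $X$ is nicely smooth if and only if $X^*$ has no proper closed norming subspace. In that case $\dens X^*=\dens X$.
\end{fact}

\begin{proof}
For $u\in X^{**}$ and $x\in X$, the norm of $x$ as a functional on $\ker u$ is $\dist(x,\R u)$. By homogeneity, $u$ is therefore orthogonal if and only if $\ker u$ is norming. Every proper closed subspace of $X^*$ lies in the kernel of a nonzero $u$, which gives the equivalence. Finally, there is always a norming set of cardinality $\dens X$.
\end{proof}

Suppose that $G\subseteq X^*$ is symmetric and $\|x\|=\sup_{g\in G}g(x)$ for all $x\in X$. We say that a nonempty weak$^*$ compact convex set $C\subseteq G$ is \emph{isolated} in $G$ if there is $x\in X$ with $\sup_{g\in G\setminus C}g(x)<\|x\|$.

\begin{lemma}\label{lemma:isolated}
Let $C$ be isolated in $G$. Then $\sup_Cu\geq0$ for every orthogonal $u\in X^{**}$, and $\sup_Cu\geq1$ for every $L$-orthogonal $u$.
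\end{lemma}

\begin{proof}
Put $R=\cco(G\setminus C)$, and take $x\in X$ and $\delta>0$ with $\sup_Rx\leq\|x\|-\delta$. The convex hull of $C\cup R$ is weak$^*$ compact, so it equals $B_{X^*}$. For $t>2\|u\|/\delta$ we have
\[
\sup_R\,(tx+u)\leq t\|x\|-t\delta+\|u\|\leq t\|x\|-\|u\|\leq t\|x\|+\sup_Cu.
\]
Hence $\|tx+u\|\leq\|tx\|+\sup_Cu$, and both assertions follow.
\end{proof}

\section{Nicely smooth spaces with the Daugavet property}\label{sect:daugavet}

Fix a set $\Gamma$ of cardinality $\kappa\geq\omega_2$. Let $\Gamma\cup\{\infty\}$ be its one-point compactification and put $K=(\Gamma\cup\{\infty\})^\N$. We say that $a\in K$ \emph{mentions} $\beta\in\Gamma$ if $a(n)=\beta$ for some $n$. For a measure $\mu$ on $K$, let
\[
s(\mu)=\bigl\{\beta\in\Gamma:\ |\mu|(\{a\in K: a\text{ mentions }\beta\})>0\bigr\}.
\]
For fixed $n$ the clopen sets $\{a:a(n)=\beta\}$ are pairwise disjoint, so $s(\mu)$ is countable.

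A finite set $\{(\gamma_1,a_1),\dots,(\gamma_k,a_k)\}\subseteq\Gamma\times K$ is \emph{free} if the $\gamma_i$ are distinct and $a_i$ does not mention $\gamma_j$ whenever $i\neq j$. Let $W_0$ be the space of functions $w:\Gamma\times K\to\R$ such that every $w(\gamma,\cdot)$ is continuous and only finitely many of them are nonzero. Let $W$ be the completion of $W_0$ under the norm
\[
\|w\|_W=\sup\Bigl\{\Bigl(\sum_{p\in F}w(p)^2\Bigr)^{1/2}:\ F\text{ is free}\Bigr\}.
\]
Clearly
\begin{equation}\label{eq:Wnorm}
\|w\|_\infty\leq\|w\|_W\leq\Bigl(\sum_{\gamma}\|w(\gamma,\cdot)\|_\infty^2\Bigr)^{1/2}\qquad(w\in W_0).
\end{equation}
We write $\mu\otimes e_\gamma\in W^*$ for the functional $w\mapsto\int w(\gamma,\cdot)\,d\mu$.

\begin{lemma}\label{lemma:size}
We have $\dens W=\kappa$ and $|W^*|\leq\kappa^\omega$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:Wnorm} and $\dens C(K)=\kappa$. A functional $\varphi\in W^*$ is determined by the measures $\mu_\gamma$ that it induces on the copies $\{\gamma\}\times K$. By \eqref{eq:Wnorm}, $\sum\|\mu_\gamma\|^2\leq\|\varphi\|^2$, so only countably many $\mu_\gamma$ are nonzero.

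By the Stone--Weierstrass theorem, a measure $\mu$ on $K$ is determined by $\mu(K)$ and its values on the finite intersections of sets $\{a:a(n)=\beta\}$, $\beta\in\Gamma$. These values vanish unless all the $\beta$ involved lie in $s(\mu)$. So there are at most $\kappa^\omega$ measures on $K$, and the second assertion follows.
\end{proof}

The cardinal $\omega_2$ enters through the next lemma. Its first step is a simple case of the classical free set theorem.

\begin{lemma}\label{lemma:free}
Let $\Lambda\subseteq\Gamma$ have cardinality at least $\omega_2$, and let $\mu_\gamma$ be a probability on $K$ for each $\gamma\in\Lambda$. For every $k$ there are distinct $\gamma_1,\dots,\gamma_k\in\Lambda$ with
\[
\Bigl\|\sum_{i=1}^k\mu_{\gamma_i}\otimes e_{\gamma_i}\Bigr\|_{W^*}\leq\sqrt k.
\]
\end{lemma}

\begin{proof}
We may assume that $|\Lambda|=\omega_2$. Take $J\subseteq\Lambda$ of cardinality $\omega_1$. There are $\omega_2$ elements $\beta\in\Lambda$ outside $J\cup\bigcup_{\alpha\in J}s(\mu_\alpha)$, and for each of them $J\setminus s(\mu_\beta)$ is nonempty. Hence there are $\gamma_1\in J$ and $\Lambda_1\subseteq\Lambda\setminus J$ of cardinality $\omega_2$ such that $\beta\notin s(\mu_{\gamma_1})$ and $\gamma_1\notin s(\mu_\beta)$ for all $\beta\in\Lambda_1$. Repeating this inside $\Lambda_1$, we obtain distinct $\gamma_1,\dots,\gamma_k$ with $\gamma_j\notin s(\mu_{\gamma_i})$ for $i\neq j$.

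The set $K_i$ of points that mention no $\gamma_j$ with $j\neq i$ is compact, and $\mu_{\gamma_i}(K_i)=1$. Given $w\in W_0$, choose $a_i\in K_i$ maximizing $w(\gamma_i,\cdot)$ on $K_i$. The points $(\gamma_i,a_i)$ form a free set, so
\[
\sum_i(\mu_{\gamma_i}\otimes e_{\gamma_i})(w)\leq\sum_iw(\gamma_i,a_i)\leq\sqrt k\,\|w\|_W.\qedhere
\]
\end{proof}

We now define the norm. Let $Y$ be a Banach space with $\dens Y\leq\kappa$, possibly $Y=\{0\}$. Put $X=Y\oplus W$ and $X_0=Y\oplus W_0$, with the auxiliary norm
\[
|(y,w)|=\max\bigl\{\|y\|,\tfrac14\|w\|_W\bigr\}.
\]
Let $D$ be a subset of the dual ball of $(X,|\cdot|)$ which is norming for $|\cdot|$, contains $0$, and has cardinality at most $\kappa$. Choose a map $\gamma\mapsto f_\gamma$ from $\Gamma$ onto $D$ which takes each value $\kappa$ times. Regarding $W^*$ as a subspace of $X^*$, put
\[
g_{\gamma,a}=f_\gamma+\delta_a\otimes e_\gamma,\qquad
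\|z\|=\sup\{|g_{\gamma,a}(z)|:\gamma\in\Gamma,\ a\in K\}.
\]

If $z=(y,w)\in X_0$ and $f\in D$, there is $\gamma$ with $f_\gamma=f$ and $w(\gamma,\cdot)=0$. Together with \eqref{eq:Wnorm} and the density of $X_0$, this gives
\begin{equation}\label{eq:equiv}
|z|\leq\|z\|\leq5|z|\qquad(z\in X).
\end{equation}
Moreover $\|(y,0)\|=\|y\|\leq\|(y,w)\|$, so $Y$ is isometrically a $1$-complemented subspace. From now on $X$ carries the norm $\|\cdot\|$.

\begin{proposition}\label{prop:daugavet}
The space $X$ has the Daugavet property.
\end{proposition}

\begin{proof}
Fix $x\in S_X$, $x^*\in S_{X^*}$ and $\varepsilon>0$. By density we may assume that $x\in X_0$, and we may choose $z=(y,w)\in X_0\cap B_X$ with $x^*(z)>1-\varepsilon$. There are $\gamma\in\Gamma$, a sign $\sigma$ and a nonempty open set $U\subseteq K$ such that
\[
\sigma g_{\gamma,a}(x)>1-\varepsilon\qquad(a\in U).
\]
Let $S\subseteq\Gamma$ be a finite set containing $\gamma$ and every $\beta$ with $w(\beta,\cdot)\neq0$.

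Since $\Gamma$ is dense in $\Gamma\cup\{\infty\}$, there is a finite sequence in $\Gamma$ all of whose extensions in $K$ lie in $U$. Lengthen it to a sequence $(\beta_1,\dots,\beta_l)$ in which every element of $S$ occurs. For $\xi\in\Gamma$ let $V_\xi$ be the set of points of $K$ that begin with $(\beta_1,\dots,\beta_l,\xi)$. These are pairwise disjoint nonempty clopen subsets of $U$, and all their points mention every element of $S$. Define $v_\xi\in W_0$ by
\[
v_\xi(\gamma,a)=\sigma-g_{\gamma,a}(z)\quad(a\in V_\xi),\qquad v_\xi=0\text{ outside }\{\gamma\}\times V_\xi.
\]
By \eqref{eq:Wnorm}, every finite sum $\sum\pm v_\xi$ has $W$-norm at most $2$. Thus $\sum_\xi|\varphi(0,v_\xi)|<\infty$ for each $\varphi\in X^*$, and we can fix $\xi$ such that
\begin{equation}\label{eq:small}
|x^*(0,v_\xi)|<\varepsilon\quad\text{and}\quad|f_\beta(0,v_\xi)|<\varepsilon\quad(\beta\in S).
\end{equation}
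Put $w'=w+v_\xi$ and $z'=(y,w')$.

We first check that $|z'|\leq1$. By \eqref{eq:equiv}, $\|y\|\leq1$ and $\|w\|_W\leq4$. Let $F$ be a free set. If $F$ misses $\{\gamma\}\times V_\xi$, then $w'=w$ on $F$. Otherwise $F$ contains a point $(\gamma,a)$ with $a\in V_\xi$, where $|w'(\gamma,a)|=|\sigma-f_\gamma(z)|\leq2$. All other points of $F$ then have their first coordinate outside $S$, so $w'$ vanishes at them. Hence $\|w'\|_W\leq4$, as required.

Next we estimate $g_{\beta,a}(z')$ in three cases.
\begin{itemize}
\item If $\beta\notin S$, then $|g_{\beta,a}(z')|=|f_\beta(z')|\leq|z'|\leq1$.
\item If $\beta\in S$ and $(\beta,a)\notin\{\gamma\}\times V_\xi$, then $|g_{\beta,a}(z')-g_{\beta,a}(z)|<\varepsilon$ by \eqref{eq:small}.
\item If $\beta=\gamma$ and $a\in V_\xi$, then $|g_{\gamma,a}(z')-\sigma|<\varepsilon$ by \eqref{eq:small}.
\end{itemize}
So $\|z'\|\leq1+\varepsilon$, and the last case gives $\|x+z'\|>2-2\varepsilon$. Also $x^*(z')>1-2\varepsilon$. The vector $z''=z'/(1+\varepsilon)\in B_X$ therefore satisfies $x^*(z'')>1-3\varepsilon$ and $\|x+z''\|>2-3\varepsilon$.
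\end{proof}

\begin{proposition}\label{prop:noorth}
The space $X$ has no $L$-orthogonal element. If $D$ is norm-dense in the dual ball of $(X,|\cdot|)$, then $X$ is nicely smooth.
\end{proposition}

\begin{proof}
The sets
\[
C_\gamma=\{f_\gamma+\mu\otimes e_\gamma:\mu\text{ is a probability on }K\}
\]
are weak$^*$ compact and convex, and the norm of $X$ is the supremum over $G=\bigcup_\gamma(C_\gamma\cup-C_\gamma)$. The vector $x_\gamma=(0,\chi_{\{\gamma\}\times K})$ has $|x_\gamma|=1/4$. As a function on $G$, it is therefore at least $3/4$ on $C_\gamma$ and at most $1/4$ elsewhere. So every $C_\gamma$ is isolated in $G$.

Suppose that $u\in X^{**}$ and $c\in\R$ satisfy $\sup_{C_\gamma}u\geq c$ for all $\gamma$. We claim that
\begin{equation}\label{eq:key}
u(f)\geq c\qquad(f\in D).
\end{equation}
Fix $f\in D$ and $\varepsilon>0$. For each $\gamma$ in $\Lambda=\{\gamma:f_\gamma=f\}$, choose a probability $\mu_\gamma$ with $u(f+\mu_\gamma\otimes e_\gamma)>c-\varepsilon$. Average this inequality over the $k$ indices given by Lemma \ref{lemma:free}. Since $\|w\|_W\leq4\|(y,w)\|$, we obtain
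\[
c-\varepsilon<u(f)+\frac{4\|u\|}{\sqrt k}.
\]
Letting $k\to\infty$ and $\varepsilon\to0$ proves \eqref{eq:key}.

If $u$ is $L$-orthogonal, Lemma \ref{lemma:isolated} allows $c=1$, which contradicts \eqref{eq:key} for $f=0$. If $u$ is orthogonal, it allows $c=0$. When $D$ is dense, $u$ is then nonnegative on a ball centred at $0$, so $u=0$.
\end{proof}

\begin{theorem}\label{theo:daugavet}\
\begin{enumerate}
\item There is a Banach space of density $\omega_2$ with the Daugavet property and no $L$-orthogonal element.
\item Let $Y$ be a Banach space and let $\kappa\geq\omega_2$ satisfy $\kappa^\omega=\kappa\geq\dens Y^*$. Then $Y$ is isometric to a $1$-complemented subspace of a nicely smooth space of density $\kappa$ with the Daugavet property.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $\kappa=\omega_2$, $Y=\{0\}$ and any admissible $D$. One exists because $\dens W=\omega_2$. For (2), Lemma \ref{lemma:size} gives $\dens X^*\leq\kappa$, so $D$ can be taken norm-dense. In both cases apply Propositions \ref{prop:daugavet} and \ref{prop:noorth}.
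\end{proof}

\section{Renormings of spaces containing $\ell_1$}\label{sect:renorming}

A biorthogonal system $(v_i,v_i^*)$ in $X\times X^*$ is \emph{bounded} if $\sup_i\|v_i\|\|v_i^*\|<\infty$. We need three lemmas.

\begin{lemma}\label{lemma:biorth}
Let $X$ have a bounded biorthogonal system of uncountable cardinality $\kappa$, and let $Z\subseteq X$ be a separable subspace. Then $X$ has such a system whose functionals vanish on $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be the closed span of the vectors $v_i$. Choose a countable set $J$ of indices such that $Y_0=\overline{\spn}\{v_i:i\in J\}$ satisfies $\dist(z,Y_0)=\dist(z,Y)$ for all $z\in Z$. For $y\in Y$ and $z\in Z$,
\[
\dist(y,Y_0)\leq\|y+z\|+\dist(z,Y_0)\leq2\|y+z\|.
\]
If $i\notin J$, then $v_i^*$ vanishes on $Y_0$. So $y+z\mapsto v_i^*(y)$ is well defined on $Y+Z$ and has norm at most $2\|v_i^*\|$. Extend these functionals to $X$ by the Hahn--Banach theorem.
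\end{proof}

\begin{lemma}\label{lemma:family}
There are a partition $(A_n)$ of $\N$ and a family $\HH$ of at most $\covM$ subsets of $\N$ such that:
\begin{enumerate}[(a)]
\item if $H$ is a finite union of members of $\HH$, then $A_n\setminus H\neq\emptyset$ for all large $n$;
\item every $T\subseteq\N$ with $\sup_n|T\cap A_n|<\infty$ is contained in a member of $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.4.1]{bj}, there is $\Phi\subseteq\N^\N$ of cardinality $\covM$ such that for every $g\in\N^\N$ some $f\in\Phi$ satisfies $f(j)\neq g(j)$ for all large $j$. Split $\N$ into consecutive intervals $J_n$ with $|J_n|=n^2$. Let $A_n$ be the collection of all nonempty sets of at most $n$ functions from $J_n$ to $\N$, and identify the countable set $\bigcup_nA_n$ with $\N$. The family $\HH$ consists of the sets
\[
H_{f,m}=\bigcup_{n<m}A_n\ \cup\ \bigcup_{n\geq m}\{\tau\in A_n:f|_{J_n}\notin\tau\}\qquad(f\in\Phi,\ m\in\N).
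\]
If $n\geq\max\{r,m_1,\dots,m_r\}$, then $\{f_1|_{J_n},\dots,f_r|_{J_n}\}\in A_n$ lies in no $H_{f_i,m_i}$. This proves (a).

Suppose that $|T\cap A_n|\leq r$ for all $n$. For $n\geq r$, the members of $T\cap A_n$ contain at most $n^2=|J_n|$ functions in total. So there is $g\in\N^\N$ which, for every $n\geq r$, agrees with each of these functions at some point of $J_n$. If $f\in\Phi$ is eventually different from $g$, then $T\subseteq H_{f,m}$ for large $m$.
\end{proof}

Suppose now that $Z\subseteq X$ is isometric to $\ell_1$, with canonical basis $(e_k)$, and let $Q:X^*\to\ell_\infty$ be the restriction map. For $b\in B_{\ell_\infty}$ and $H\subseteq\N$, let $L(b,H)$ be the set of all $s\in[-1,1]^\N$ which agree with $b$ on $H$ and differ from $b$ in at most one coordinate of each $A_n$. This set is compact in the product topology. By Zorn's lemma there is a minimal weak$^*$ compact set $K(b,H)\subseteq B_{X^*}$ that $Q$ maps onto $L(b,H)$. We fix one.

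\begin{lemma}\label{lemma:minimal}
Let $x\in X$ and $\varepsilon>0$. There is $m$ such that, for all $n>m$, $k\in A_n\setminus H$ and $\sigma=\pm1$, some $g\in K(b,H)$ satisfies
\[
g(x)>\max_{K(b,H)}x-\varepsilon\quad\text{and}\quad g(e_k)=\sigma.
\]
\end{lemma}

\begin{proof}
Let $V$ be the set of $g\in K(b,H)$ satisfying the first inequality. By minimality, $O=L(b,H)\setminus Q(K(b,H)\setminus V)$ is a nonempty relatively open set. Take $s_0\in O$ and $m$ such that $O$ contains every element of $L(b,H)$ that agrees with $s_0$ on $A_1\cup\dots\cup A_m$. Let $s$ equal $s_0$ on these blocks, $\sigma$ at $k$, and $b$ elsewhere. Then $s\in O$, and any preimage of $s$ in $K(b,H)$ belongs to $V$.
\end{proof}

\begin{theorem}\label{theo:renorming}
Let $X$ be a Banach space containing $\ell_1$.
\begin{enumerate}
\item If $X$ has a bounded biorthogonal system of cardinality $\covM$, then it has an equivalent octahedral norm with no $L$-orthogonal element.
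\item If $X$ has a bounded biorthogonal system of cardinality $\dens X^*$, then it has an equivalent norm which is both octahedral and nicely smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from an equivalent norm $\|\cdot\|_0$ in which a subspace $Z$ is isometric to $\ell_1$, and keep the notation above. Let $B_0$ be the dual ball of this norm and put $B_1=B_0\cap Z^\perp$.

In case (1), put $P=\{0\}\subseteq\ell_\infty$ and $D=\{0\}\subseteq Z^\perp$. In case (2), put $P=B_{\ell_\infty}$, and let $D\ni0$ be a norm-dense subset of $3B_1$ with $|D|\leq\dens X^*$. Note that $\dens X^*\geq\cont$, since $Q$ is onto. In either case $\Gamma=P\times\HH\times D$ is no larger than the given system. By Lemma \ref{lemma:biorth} there is a bounded biorthogonal system $(v_{\gamma,i},v_{\gamma,i}^*)$, indexed by $\Gamma\times\{1,2,3\}$, with $\|v_{\gamma,i}\|_0=1$ and $v_{\gamma,i}^*\in Z^\perp$. Put
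\[
a_{\gamma,i}=3v_{\gamma,i}^*-(v_{\gamma,1}^*+v_{\gamma,2}^*+v_{\gamma,3}^*),
\]
so that $a_{\gamma,1}+a_{\gamma,2}+a_{\gamma,3}=0$. For $\gamma=(b,H,h)$ define
\[
C_{\gamma,i}=\cco K(b,H)+h+9a_{\gamma,i},\qquad
C_0=\bigcup_{b\in B_{\ell_\infty}}K(b,\emptyset)+3B_1.
\]
Let $G$ be the union of these sets and their negatives, and put $\|x\|=\sup_{g\in G}g(x)$.

The set $G$ is bounded. If $\varphi\in B_0$, some $g\in K(Q\varphi,\emptyset)$ has $Qg=Q\varphi$, so that $\varphi-g\in2B_1$ and $\varphi\in C_0$. Hence $\|\cdot\|$ is an equivalent norm whose dual ball contains $B_0$. That ball also contains $3B_1$, because it is convex and contains $\pm g+3B_1$ for $g\in K(0,\emptyset)$.

\emph{The norm is octahedral.} Since $Q(G)\subseteq B_{\ell_\infty}$, we have $\|e_k\|=1$. Given $x\in X$ and $\varepsilon>0$, there are a sign $\sigma$ and a set $K(b,H)+h\subseteq G$, with $h\in Z^\perp$ and $H\in\HH\cup\{\emptyset\}$, on which the maximum of $\sigma x$ exceeds $\|x\|-\varepsilon$. Lemma \ref{lemma:minimal}, applied to $\sigma x$, gives
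\[
\|x+e_k\|>\|x\|+1-2\varepsilon\qquad(k\in A_n\setminus H,\ n\text{ large}).
\]
By Lemma \ref{lemma:family}(a), a single $k$ serves for any finite number of vectors $x$.

\emph{Each $C_{\gamma,i}$ is isolated in $G$.} The functional $a_{\beta,j}$ takes at $v_{\gamma,i}$ the value $2$ if $(\beta,j)=(\gamma,i)$, the value $-1$ if $\beta=\gamma$ and $j\neq i$, and $0$ otherwise. The remaining summands contribute at most $4$ in absolute value. So $v_{\gamma,i}$ is at least $14$ on $C_{\gamma,i}$ and at most $13$ on the rest of $G$.

\emph{Claim.} Suppose that $u\in X^{**}$ satisfies $\sup_{C_{\gamma,i}}u\geq c$ for all $\gamma$ and $i$. Then for all $b\in P$, $h\in D$ and $\varepsilon>0$ there is $g\in B_0$ with
\[
\|Qg-b\|_\infty\leq\varepsilon\quad\text{and}\quad u(g+h)>c-\varepsilon.
\]

To prove this, let $H\in\HH$ and $\gamma=(b,H,h)$. Choose a point of each $C_{\gamma,i}$ at which $u>c-\varepsilon$, and average the three points. This yields $g_H\in\cco K(b,H)$ with $u(g_H+h)>c-\varepsilon$. The sequence $s_H=Qg_H-b$ satisfies
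\[
s_H=0\text{ on }H,\qquad\sum_{k\in A_n}|s_H(k)|\leq2\quad(n\in\N),
\]
because these conditions are convex, weak$^*$ closed, and hold on $L(b,H)-b$. Fix an integer $N>3/\varepsilon$. The set $T_H=\{k:|s_H(k)|>1/N\}$ meets each $A_n$ in at most $2N$ points. By Lemma \ref{lemma:family}(b) we can choose successively $H_1,\dots,H_N\in\HH$ with $H_j\supseteq\bigcup_{i<j}T_{H_i}$. At each coordinate, at most one of $s_{H_1},\dots,s_{H_N}$ exceeds $1/N$ in absolute value. Their average thus has norm at most $3/N$, and $g=\frac1N\sum_jg_{H_j}$ proves the Claim.

\emph{Conclusion in case} (1). If $u$ is $L$-orthogonal, Lemma \ref{lemma:isolated} lets us apply the Claim with $c=1$, $b=0$ and $h=0$. By the Hahn--Banach theorem, $g=g'+r$ with $\|r\|_0\leq\varepsilon$ and $g'\in(1+\varepsilon)B_1$. As $\|u\|=1$, we get
\[
1-\varepsilon<u(g)\leq\frac{1+\varepsilon}{3}+\varepsilon,
\]
which is false for small $\varepsilon$.

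\emph{Conclusion in case} (2). Let $u$ be orthogonal, so that the Claim applies with $c=0$. Put $\rho=\sup_{B_0}u$ and $\rho_1=\sup_{B_1}u$. The Claim gives $u(h)\geq-\rho$ for all $h\in D$, whence $3\rho_1\leq\rho$.

Now let $\varphi\in B_0$ and apply the Claim with $b=Q\varphi$ and $h=0$. Write $g=\varphi+g'+r$ with $\|r\|_0\leq\varepsilon$ and $g'\in(2+\varepsilon)B_1$. Then $u(\varphi)>-\varepsilon-(2+\varepsilon)\rho_1-\varepsilon\rho$. As $\varphi$ and $\varepsilon$ are arbitrary, $\rho\leq2\rho_1\leq\frac23\rho$. Hence $u=0$.
\end{proof}

Part (1) applies in ZFC to every space containing $\ell_1(\cont)$, for instance to $\ell_\infty$ and $C[0,1]^*$. Note that the basis $(e_k)$ is an $L$-orthogonal sequence in the sense of \cite{amr}, except that convergence is along a filter finer than the cofinite one. This is why no hypothesis about $Q$-points is needed.

\section{Banach spaces of density less than $\covM$}\label{sect:cov}

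The cardinal in Theorem \ref{theo:renorming}(1) is optimal. We show this by combining Maurey's argument, as presented in \cite[Section 3]{amr}, with a Baire category choice of the sequence. A related use of $\covM$ to produce $Q$-measures appears in \cite{amps}.

\begin{proposition}\label{prop:cov}
Let $X$ be octahedral with $\dens X<\covM$. Suppose that $X/Z$ does not contain $\ell_1$ for some separable closed subspace $Z$. Then $X$ has an $L$-orthogonal element.
\end{proposition}

\begin{proof}
Call a vector $y$ \emph{$(F,\varepsilon)$-good} if it satisfies \eqref{eq:oct}. Let $E$ be a countable dense subset of $S_Z$. We first show that $E$ contains an $(F,\varepsilon)$-good vector for every finite-dimensional $F$ and every $\varepsilon>0$.

Iterating \eqref{eq:oct}, choose unit vectors $z_n$ such that
\[
\Bigl\|x+\sum\lambda_nz_n\Bigr\|\geq(1-\varepsilon)\Bigl(\|x\|+\sum|\lambda_n|\Bigr)
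\]
for $x\in F$ and finitely supported scalars. Their images in $X/Z$ are not equivalent to the $\ell_1$ basis. So some $y=\sum\lambda_nz_n$ with $\sum|\lambda_n|=1$ has $\dist(y,Z)<\varepsilon$. This $y$ is $(F,\varepsilon)$-good and $1-\varepsilon\leq\|y\|\leq1$. For small $\varepsilon$ it lies within $4\varepsilon$ of an element of $E$, which is then $(F,5\varepsilon)$-good. As $\varepsilon$ is arbitrary, this proves the assertion.

Give $E$ the discrete topology, and let $\Delta$ be a dense subset of $X$ with $|\Delta|<\covM$. For a finite $S\subseteq\Delta$ and $(y_n)\in E^\N$, put
\[
N_S=\bigl\{n:\ y_n\text{ is }\bigl(\spn(S\cup\{y_j:j<n\}),2^{-n}\bigr)\text{-good}\bigr\}.
\]
By the first part, the sequences for which $N_S$ is infinite form a dense $G_\delta$ subset of $E^\N$. Hence there is one sequence for which all the $N_S$ are infinite. Since $N_{S\cup S'}\subseteq N_S\cap N_{S'}$, some free ultrafilter contains them all. Let $u\in B_{X^{**}}$ be the weak$^*$ limit of $(y_n)$ along it.

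Fix $x\in\Delta$ and $m\in\N$, and put $r_m=(1+\|x\|)\prod_{n>m}(1-2^{-n})$. Every convex combination $v$ of $\{y_n:n\in N_{\{x\}},\ n>m\}$ satisfies $\|x+v\|\geq r_m$, as one sees by adding its terms in increasing order. By separation, some $g\in S_{X^*}$ has $g(x+v)\geq r_m$ for all such $v$. Thus $\|x+u\|\geq r_m$. Letting $m\to\infty$ and using the density of $\Delta$, we conclude that $u$ is $L$-orthogonal.
\end{proof}

\begin{corollary}\label{cor:l1l2}
Let $\kappa$ be an infinite cardinal. The space $\ell_1\oplus\ell_2(\kappa)$ has an equivalent octahedral norm with no $L$-orthogonal element if and only if $\kappa\geq\covM$. It has an equivalent octahedral nicely smooth norm if and only if $\kappa\geq\cont$.
\end{corollary}

\begin{proof}
The dual has density $\max\{\cont,\kappa\}$. Apply Theorem \ref{theo:renorming}, Proposition \ref{prop:cov} and Fact \ref{fact:nice}.
\end{proof}

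\section{An octahedral norm on $\ell_1(\omega_1)$}\label{sect:omega1}

In view of Proposition \ref{prop:cov}, a ZFC example of density $\omega_1$ cannot take all its witnesses of octahedrality from one separable subspace. We index them by the directed set $I$ of nonempty finite subsets of $\omega_1$.

\begin{theorem}\label{theo:omega1}
Let $0<\theta<1$. There is an octahedral space $X$, isomorphic to $\ell_1(\omega_1)$, such that for every $u\in B_{X^{**}}$ some $x\in S_X$ satisfies $\|x+u\|\leq1+\theta$. In particular, $X$ has no $L$-orthogonal element.
\end{theorem}

\begin{proof}
For $x\in\ell_1(I)$ put
\[
p(x)=\theta\sum_{|F|=1}|x_F|+\sum_{|F|\geq2}|x_F|,\qquad
q(x)=\sup_{\mathcal C}\sum_{F\in\mathcal C}|x_F|,
\]
where $\mathcal C$ runs over the chains of $(I,\subseteq)$. Let $X$ be $\ell_1(I)$ with the equivalent norm $\|x\|=\max\{p(x),q(x)\}$. Every $e_F$ has norm one. Suppose that $x$ is finitely supported, $|F|\geq2$, and $F$ properly contains each member of the support of $x$. Then adding $\lambda e_F$ increases both $p$ and $q$ by $|\lambda|$, so
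\begin{equation}\label{eq:add}
\|x+\lambda e_F\|=\|x\|+|\lambda|.
\end{equation}
Hence $X$ is octahedral.

Let $u\in B_{X^{**}}$, viewed as a finitely additive measure of bounded variation on $I$. Choose a countable $J\subseteq I$ for which $|u|(J)$ is largest among countable sets. Then $|u|$ vanishes on every countable set disjoint from $J$. Take $\alpha\in\omega_1\setminus\bigcup J$ and put $x=e_{\{\alpha\}}$ and $I_\alpha=\{F\in I:\alpha\in F\}$. Note that $I_\alpha\cap J=\emptyset$.

Let $B_p$ and $B_q$ be the sets of functionals dominated by $p$ and by $q$. They are weak$^*$ compact and convex, and $B_{X^*}$ is the convex hull of their union. On $B_p$ we have $x+u\leq\theta+1$.

Now let $g\in B_q\subseteq\ell_\infty(I)$. On vectors supported by the $n$-element sets, $q$ is the supremum norm. So $\sum_{|F|=n}|g_F|\leq1$ for each $n$, and $g$ has countable support. It follows that $u(g\chi_{I_\alpha})=0$. Moreover, $\{\alpha\}$ is comparable with no member of $I\setminus I_\alpha$. Thus $q(\pm x+y\chi_{I\setminus I_\alpha})\leq1$ for all $y\in B_X$, which gives $|g(x)|+\|g\chi_{I\setminus I_\alpha}\|\leq1$. Therefore
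\[
(x+u)(g)=g(x)+u(g\chi_{I\setminus I_\alpha})\leq1,
\]
and $\|x+u\|\leq1+\theta$.
\end{proof}

A space $Y$ is \emph{almost square} if for all $y_1,\dots,y_n\in S_Y$ and $\varepsilon>0$ there is $z\in S_Y$ with $\|y_i\pm z\|\leq1+\varepsilon$ for every $i$. T.~Abrahamsen, P.~H\'ajek and S.~Troyanski \cite{aht} proved that a separable $Y$ is almost square if and only if some $h\in Y^{****}$ satisfies
\begin{equation}\label{eq:fourth}
\|y+h\|=\max\{\|y\|,1\}\qquad(y\in Y).
\end{equation}
The nonseparable case was left open in \cite{amr2}.

\begin{corollary}
There is an almost square space $Y$, isomorphic to $c_0(\omega_1)$, for which no $h\in Y^{****}$ satisfies \eqref{eq:fourth}.
\end{corollary}

\begin{proof}
The norm of the space $X$ above is lower semicontinuous for pointwise convergence. So $X=Y^*$, where $Y$ is $c_0(I)$ with an equivalent norm. Let $y\in B_Y$ have finite support $S$, and let $F$ be as in \eqref{eq:add} for this support. For every $x\in X$,
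\[
|x(y\pm e_F)|\leq\|x\chi_S\|+|x_F|=\|x\chi_{S\cup\{F\}}\|\leq\|x\|.
\]
Since $e_F\in S_Y$ and one $F$ serves for finitely many $y$, the space $Y$ is almost square.

Suppose that $h$ satisfies \eqref{eq:fourth}. Then $\|h\|=1$, and $|u(y)|+|h(u)|\leq\|u\|$ for all $u\in X^{**}$ and $y\in B_Y$. In particular $h$ vanishes on $X$. Choose $u\in B_{X^{**}}$ with $h(u)>1-\varepsilon$, so that $|u|<\varepsilon$ on $B_Y$. For $x\in S_X$ and $y\in B_Y$,
\[
\|x+u\|\geq(y+h)(x+u)\geq x(y)+1-2\varepsilon.
\]
Hence $\|x+u\|\geq2-2\varepsilon$ for all $x\in S_X$. This contradicts Theorem \ref{theo:omega1} when $2\varepsilon<1-\theta$.
\end{proof}

\section{Least densities and other consequences}\label{sect:consequences}

\begin{theorem}\label{theo:table}
The least density of a Banach space which is
\begin{enumerate}
\item octahedral and has no $L$-orthogonal element is $\omega_1$;
\item Daugavet and has no $L$-orthogonal element is $\omega_2$;
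\item octahedral and nicely smooth is $\cont$;
\item Daugavet and nicely smooth is $\max\{\cont,\omega_2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Examples are provided by Theorem \ref{theo:omega1}, Theorem \ref{theo:daugavet}(1), Corollary \ref{cor:l1l2} and Theorem \ref{theo:daugavet}(2), in this order. In the last case take $Y=\{0\}$ and $\kappa=\max\{\cont,\omega_2\}$, which satisfies $\kappa^\omega=\kappa$ by Hausdorff's formula.

For the lower bounds, separable octahedral spaces have $L$-orthogonal elements by \cite[Lemma 9.1]{gk}, and so do Daugavet spaces of density $\omega_1$ by \cite[Theorem 3.6]{loru}. This gives (1) and (2). An octahedral space contains $\ell_1$, so its dual has density at least $\cont$, and Fact \ref{fact:nice} gives (3). Finally, the bound in (4) follows from those in (2) and (3).
\end{proof}

Every space with a Markushevich basis has a bounded one \cite{hm}, and the cardinality of such a basis is the density of the space, if the latter is infinite-dimensional. This class includes all weakly compactly generated spaces. Theorem \ref{theo:renorming}, Fact \ref{fact:nice} and Corollary \ref{cor:l1l2} now yield the following two statements.

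\begin{corollary}
A Banach space $X$ with a Markushevich basis has an equivalent octahedral nicely smooth norm if and only if $X$ contains $\ell_1$ and $\dens X=\dens X^*$.
\end{corollary}

\begin{corollary}
The following are equivalent, and hence independent of ZFC:
\begin{enumerate}
\item every nonseparable weakly compactly generated space containing $\ell_1$ has an equivalent octahedral norm with no $L$-orthogonal element;
\item $\covM=\omega_1$.
\end{enumerate}
\end{corollary}

Two further equivalences of the separable theory fail as well. A space has the \emph{ball generated property} if each closed bounded convex set is an intersection of finite unions of closed balls. This property implies nice smoothness, and the two coincide for separable spaces (see \cite{gk,bb}). A space is \emph{almost Daugavet} if $\|\mathrm{Id}+x^*\otimes x\|=1+\|x^*\|\|x\|$ for all $x\in X$ and all $x^*$ in some norming subspace. For separable spaces this is equivalent to octahedrality \cite{ksw}.

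\begin{corollary}
Let $X$ be $\ell_1\oplus\ell_2(\cont)$ with an octahedral nicely smooth norm. Then $X$ fails the ball generated property and is not almost Daugavet.
\end{corollary}

\begin{proof}
Take $f\in S_{X^*}$. If $X$ had the ball generated property, each of the two sets $\{x\in B_X:\pm f(x)\geq0\}$ would lie in a finite union of closed balls that misses a point of $B_X$. Then $B_X$ would be covered by finitely many balls $B(x_i,r_i)$ with $r_i<1+\|x_i\|$, contrary to octahedrality.

If $X$ were almost Daugavet, it would have the Daugavet property by Fact \ref{fact:nice}. This is impossible, because $X$ has the Radon--Nikod\'ym property.
\end{proof}

We do not know whether the biorthogonal system in Theorem \ref{theo:renorming}(2) can be replaced by the obvious necessary condition.

\begin{question}
Let $X$ be a nicely smooth space containing $\ell_1$. Does $X$ have an equivalent norm which is both nicely smooth and octahedral?
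\end{question}

\end{document}
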